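\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{s_{\min}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

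\title{The full-spark threshold for discrete random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent vectors in $\Z^n$ whose coordinates are iid copies of a fixed nonconstant, finitely supported random variable $\xi$. Let $\tau_n$ be the first time at which some $n$ of these vectors are linearly dependent. We prove
\[
\frac{\tau_n}{n}\longrightarrow\frac1{p_*},\qquad
p_*=\max\Bigl\{\Prob(\xi=0),\ \sum_a\Prob(\xi=a)^2\Bigr\},
\]
in probability. Unless $\xi$ is uniform on two points, $\tau_n$ equals, with probability $1-e^{-cn}$, the first time at which $n$ of the vectors are orthogonal to a nonzero vector supported on at most two coordinates.

It follows that $2n-1$ random measurements perform real phase retrieval with high probability exactly when $p_*<1/2$. In particular, uniform entries in $\{-1,0,1\}$ suffice. It also follows that, for any $q$ integers, the largest family of vectors with these entries in which every $n$ are independent has size $(q+o(1))n$. The proof goes below the singularity probability of a single minor. It shows that singularity without a sparse null vector forces either a small volume or a large torsion group, and that each of these costs the entropy of a second row or column.
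\end{abstract}

\section{Introduction and main results}

\subsection{Invertibility of all maximal minors}
A matrix with $n$ columns and at least $n$ rows has \emph{full spark} if any $n$ of its rows are linearly independent. For iid entries with a density, this holds almost surely. For entries from a finite alphabet, every minor vanishes with positive probability, and the property is lost once there are enough rows. We determine when it is lost and why. The question underlies real phase retrieval from $2n-1$ measurements, where full spark is equivalent to injectivity.

We fix a random variable $\xi$ satisfying
\begin{equation}\label{eq:entry}
\xi\ \text{is nonconstant and has finite support}\ \cA\subset\Z.
\end{equation}
No centering or symmetry is assumed. Write $p_a=\Prob(\xi=a)$ and
\[
H=\sum_{a\in\cA}p_a\log\frac1{p_a},\qquad
p_*=\max\Bigl\{\Prob(\xi=0),\ \sum_{a\in\cA}p_a^2\Bigr\}.
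\]
Let $X_1,X_2,\ldots\in\Z^n$ be independent, with iid coordinates distributed as $\xi$. Let $\mathbf X_N$ be the matrix with rows $X_1,\ldots,X_N$. Call a vector \emph{$s$-sparse} if it is nonzero and has at most $s$ nonzero coordinates. Define
\begin{align*}
\tau_n&=\min\{N\ge n:\ \mathbf X_N\text{ does not have full spark}\},\\
\sigma_n&=\min\{N\ge n:\ \text{some $2$-sparse vector is orthogonal to $n$ rows of }\mathbf X_N\}.
\end{align*}
Clearly $\tau_n\le\sigma_n$. One of the vectors $e_1$ and $e_1-e_2$ is orthogonal to each row with probability $p_*$, so full spark cannot survive much beyond $n/p_*$ rows. This elementary obstruction turns out to be the true one.

\begin{theorem}[Full-spark threshold]\label{thm:main}
Assume \eqref{eq:entry}. Then $\tau_n/n\to1/p_*$ in probability. If $\xi$ is not uniform on two points, there is $c>0$ such that, for all large $n$,
\[
\Prob(\tau_n\ne\sigma_n)\le e^{-cn}.
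\]
\end{theorem}

For the uniform law on $q$ integers, $p_*=1/q$. The threshold is therefore $2n$ for random signs and $3n$ for uniform entries in $\{-1,0,1\}$.

A real matrix $\mathbf X$ \emph{performs phase retrieval} if the magnitudes of the coordinates of $\mathbf Xx$ determine every $x\in\R^n$ up to sign. At least $2n-1$ rows are needed \cite{BCE}.

\begin{corollary}[Phase retrieval at the injectivity threshold]\label{cor:phase}
The probability that $\mathbf X_{2n-1}$ performs phase retrieval tends to one if $p_*<1/2$ and to zero if $p_*\ge1/2$.
\end{corollary}

\begin{corollary}[General position over a finite alphabet]\label{cor:extremal}
Let $\cA\subset\Z$ have $q\ge2$ elements. The maximal number of rows of a full-spark matrix with $n$ columns and entries in $\cA$ is $(q+o(1))n$. The largest set of vertices of the $n$-dimensional cube with no $n+1$ on an affine hyperplane has size $(2+o(1))n$.
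\end{corollary}

\subsection{Below the singularity probability}
For $\gamma>1$ put
\[
h(\gamma)=\gamma\log\gamma-(\gamma-1)\log(\gamma-1).
\]
This function is strictly increasing, and $\binom Nn\le e^{nh(N/n)}$. A single minor vanishes with probability at least $p_*^n$. A direct union bound therefore requires $h(\gamma)<\log(1/p_*)$, where $N=\gamma n$. For the uniform law on $q$ points, this stops near $\gamma=1.29$ when $q=2$, near $\gamma=1.64$ when $q=3$, and near $\gamma=q/e$ when $q$ is large.

Sparse null vectors, however, are shared by exponentially many minors and should be counted only once. Theorem~\ref{thm:main} rests on an estimate for the remaining event. Let $A=\mathbf X_n$, and let $\cN_s$ be the event that neither $A$ nor $A^\top$ has an $s$-sparse null vector.

\begin{theorem}[Singularity without sparse null vectors]\label{thm:two}
Assume \eqref{eq:entry}. There is an integer $s$, depending only on the entry law, such that
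\begin{equation}\label{eq:two}
\Prob(\{\det A=0\}\cap\cN_s)\le e^{-(2H-o(1))n}.
\end{equation}
Moreover, uniformly in $\delta\ge0$,
\begin{equation}\label{eq:one}
\Prob(\{\smin(A)\le\delta\}\cap\cN_s)\le2n^{15}\delta+e^{-(H-o(1))n}.
\end{equation}
\end{theorem}

The factor two in \eqref{eq:two} is the main point. An argument that bounds the conditional concentration of one row cannot pass the exponent $H$, because a row has only $e^{(H+o(1))n}$ typical values. Twice the entropy is enough for every law: Lemma~\ref{lem:entropy} shows that $h(1/p_*)\le2H$, with equality only for uniform two-point laws.

\subsection{Related work}
Kahn, Koml\'os, and Szemer\'edi gave the first exponential bound for the singularity probability of a sign matrix \cite{KKS}, and Tikhomirov found its rate \cite{Tik}. Jain, Sah, and Sawhney obtained the first-order asymptotics for finitely supported laws that are not uniform on their support \cite{JSS}. Hu, Song, and Wu recently settled the uniform laws, including signs \cite{HSW}. These results identify the dominant cause of singularity in one matrix. Theorem~\ref{thm:main} needs control at much smaller probabilities. For signs, the relevant scale is $4^{-n}$ rather than $2^{-n}$.

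Fukshansky, Needell, and Sudakov asked how many rows a full-spark matrix can have when its entries are integers of modulus at most $k$ \cite{FNS}. Using the singularity bounds of \cite{BVW}, they obtained $1.2938n$ rows for $k=1$ and order $\sqrt k\,n$ in general. Konyagin and Sudakov studied the same extremal problem and improved the upper bounds \cite{KS}. Corollary~\ref{cor:extremal} gives the asymptotic answer $(2k+1+o(1))n$ for every fixed $k$. Ferber, Sah, Sawhney, and Zhu determined, on the logarithmic scale, how many random sign vectors can be drawn before some $(1-\delta)n$ of them are dependent \cite{FSSZ}. Their theorem does not cover the endpoint $\delta=0$ treated here.

For phase retrieval from $2n-1$ measurements, the stability parameter of Balan and Wang \cite{BW} is the smallest singular value among all maximal square submatrices. Its exponential scale is $4^{-n}$ for Gaussian entries \cite{Shmalo,HagPR} and for subgaussian entries with a bounded density \cite{YWS,WHY}. The authors of \cite{YWS} note that discrete laws lie outside their method. The sharp lower-tail asymptotics of Sah, Sahasrabudhe, and Sawhney \cite{SSS} and of H\"aggblom \cite{Hag} do allow discrete laws, but they stop at an unspecified scale $e^{-cn}$. Overlapping minors are identified as a further problem in \cite[Section~9]{Hag}, which was the starting point of this work. Corollary~\ref{cor:phase} settles injectivity for all laws satisfying \eqref{eq:entry}, and Corollary~\ref{cor:stability} gives a lower bound for the stability parameter.

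\subsection{Proof strategy}
Suppose that $A$ has corank one, with primitive integer left and right null vectors $u$ and $v$. Its minors of order $n-1$ are $\pm tu_iv_j$ for an integer $t\ge1$. A row $i$ with $u_i\ne0$ lies in the span of the other rows, which costs $e^{-Hn}$. We look for a second such cost among the other rows.

If those rows span a small volume, Minkowski's theorem shows that one of them is exponentially close to the span of others. If the volume is large, then either $t|u_i|$ or $t|v_j|$ is at least $n^{cn}$. In the first case the matrix obtained by deleting row $i$ has a cokernel of this order, and the second case is its transpose. The large cokernel forces one column to be annihilated by a large group of characters. This group can be chosen from a short list determined by the other columns, so the column also costs $e^{-Hn}$.

Both cases use an inverse Littlewood--Offord estimate, Theorem~\ref{thm:resonant}, with failure probability $n^{-(1/2-o(1))n}$. This precision matches the number $n^{(1/2+o(1))n}$ of possible integer right-hand sides, and so lets us apply the estimate to characters.

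Several tools are adapted from earlier work. The path argument in Lemma~\ref{lem:average}, and the use of thresholds and random rounding in Section~\ref{sec:resonant}, come from Tikhomirov's inversion of randomness \cite{Tik}. Restricting to typical rows in order to reach the Shannon entropy follows the idea of \cite{JSS}. Fourier averaging over random coefficient vectors appears in \cite{HSW}. The device of considering only primes that divide an already exposed minor is used by Nguyen and Wood \cite{NW}.

\paragraph{Organization.}
Sections~\ref{sec:random} and~\ref{sec:resonant} prove the concentration estimates. Section~\ref{sec:regular} collects the properties of a regular matrix. Section~\ref{sec:torsion} proves Theorem~\ref{thm:two}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the applications, and Section~\ref{sec:scope} describes what remains open.

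\subsection{Conventions}
Constants $c,C>0$ may depend on the entry law and on parameters already fixed, and $n$ is always sufficiently large. Put $b=\max_{a\in\cA}|a|$, $p_{\min}=\min_{a\in\cA}p_a$, and $p_{\max}=\max_{a\in\cA}p_a$. The letter $X$ denotes a vector with iid coordinates of law $\xi$.

We write $|x|$ for the Euclidean norm and $|x|_{(m)}$ for the $m$th largest modulus of a coordinate of $x$. For real $t$, $\norm t$ is the distance to $\Z$, and $\T=\R/\Z$. The matrices $A_T$ and $A_{-D}$ keep the rows in $T$ and delete the rows in $D$, respectively. For a matrix $B$ with independent rows, $\vol B=\sqrt{\det BB^\top}$.

Let $\phi(t)=\E e^{2\pi it\xi}$, and fix a positive difference $d$ of two elements of $\cA$. Expanding $|\phi|^2$ gives
\begin{equation}\label{eq:phi}
|\phi(t)|\le\exp(-c\norm{dt}^2).
\end{equation}
We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
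\item If $|x|_{(j)}\ge\lambda>0$, then $\sup_z\Prob(|\ip xX-z|\le\lambda)\le Cj^{-1/2}$. This is the Kolmogorov--Rogozin inequality \cite{Rog}.
\item A fixed subspace of codimension $j$ contains $X$ with probability at most $p_{\max}^j$ \cite{Odl}.
\item For every $M$ there is $C$ such that $\Prob(\norm{A-(\E\xi)\1\1^\top}_{\rm op}>C\sqrt n)\le e^{-Mn}$ \cite[Theorem~4.4.5]{Ver}.
\item If an integer matrix $B$ has $n-k$ independent rows and $n$ columns, with $k\ge1$, then the lattice $\Z^n\cap\ker B$ has covolume at most $\vol B$. By Minkowski's theorem it contains a nonzero vector of length at most $\sqrt k\,(\vol B)^{1/k}$.
\end{enumerate}

\section{Concentration for random coefficient vectors}\label{sec:random}

Through Section~\ref{sec:torsion}, fix $0<\eps<H/10$ and put
\[
m=\lfloor n/\log^2n\rfloor,\qquad \delta_n=e^{-(H-3\eps)n}.
\]
For a finite string $x$ of elements of $\cA$, let $J(x)=\sum_i\log(1/p_{x_i})$. Call $x\in\cA^n$ \emph{typical} if $J(x)\ge(H-\eps)n$, and let $\cT_n$ be the set of typical vectors. For $w\in\R^n$ and $\delta\ge0$, define
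\[
\rho_\delta(w)=\sup_{z\in\R}\Prob(X\in\cT_n,\ |\ip wX-z|\le\delta).
\]

\begin{lemma}[Random averaging]\label{lem:average}
Let $R\ge1$ and $n'\le n$ be integers, and let $y$ be uniform on $\{-R,\ldots,R\}^{n'}$. Let $f:\Z\to[0,\infty)$ be deterministic, with
\[
\norm f_q^q\le\kappa R(\lambda/n)^q
\]
for some $q\in\{1,2\}$, $\lambda>0$, and $0<\kappa\le1$. Let $0<\theta<1$. Outside an event of probability at most $RC^n\kappa^{\theta n}$, for all $x\in\Z$ and $t\in\R$,
\[
\E_X\bigl[f(x-\ip yX)\1_{\{J(X)\ge t\}}\bigr]
\le\max\bigl\{\lambda,\ C\norm f_\infty e^{-t}p_{\min}^{-\theta n}\bigr\}.
\]
Here $C$ depends only on the entry law.
\end{lemma}

\begin{proof}
Let $f_j(x,t)$ be the same expectation formed with the first $j$ coordinates, and let $f_j(x)$ be the expectation without the indicator. Then $f_0(x,t)=f(x)\1_{\{t\le0\}}$ and
\begin{equation}\label{eq:recursion}
f_j(x,t)=\sum_ap_af_{j-1}\bigl(x-ay_j,\ t-\log(1/p_a)\bigr).
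\end{equation}
Averaging does not increase the $\ell^q$ norm. Hence each set $\{x:f_j(x)\ge\lambda/n\}$ has at most $\kappa R$ elements.

A \emph{path} consists of a point $x_0$ with $f(x_0)>\lambda$ and a string $a_1,\ldots,a_{n'}\in\cA$. Put $x_j=x_{j-1}+a_jy_j$. Call step $j$ \emph{crowded} if
\[
f_{j-1}\bigl(x_{j-1}+(a_j-a)y_j\bigr)\ge\lambda/n
\quad\text{for some }a\in\cA\setminus\{a_j\}.
\]
For a fixed path, $x_{j-1}$ and $f_{j-1}$ are determined by $y_1,\ldots,y_{j-1}$. Step $j$ is therefore crowded with conditional probability at most $|\cA|\kappa$. There are at most $R|\cA|^n$ paths and $2^n$ sets of steps. Outside an event of the stated probability, no path has more than $\theta n$ crowded steps.

Suppose now that $f_{n'}(x,t)>\lambda$. Starting from $(x_{n'},t_{n'})=(x,t)$, choose $a_j$ to maximize the value of $f_{j-1}$ in \eqref{eq:recursion}, and let $(x_{j-1},t_{j-1})$ be its argument. The values $F_j=f_j(x_j,t_j)$ satisfy $F_0\ge\cdots\ge F_{n'}>\lambda$. We have thus constructed a path. Also $t_0\le0$, which means $\prod_jp_{a_j}\le e^{-t}$. At a step that is not crowded,
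\[
F_j\le p_{a_j}F_{j-1}+\lambda/n\le(p_{a_j}+1/n)F_{j-1}.
\]
Multiplying gives $F_{n'}\le\norm f_\infty e^{1/p_{\min}}e^{-t}p_{\min}^{-\theta n}$.
\end{proof}

\begin{proposition}[Few vectors concentrate]\label{prop:volume}
Fix $\beta>0$. Let $R$ be an integer with $4\le R\le e^{(H-2\eps)n}$, and let $I\subset[n]$ have $m$ elements. Let $y_i$, $i\in I$, be fixed integers with $|y_i|\ge R/8$. Let the other coordinates of $y$ be independent and uniform on $\{-R,\ldots,R\}$. Then
\[
\Prob\Bigl(\rho_{\sqrt n}(y)>\frac{C\log n}R\Bigr)\le n^{-(1/2-\beta)n}.
\]
\end{proposition}

\begin{proof}
Choose a small constant $\alpha>0$ and a large integer $g$, depending on $\beta$, $\eps$, and the entry law. Split $I^c$ into blocks $Q_0,\ldots,Q_g$ whose sizes differ by at most one. For $U\subset[n]$, let $\mu_U$ be the mass function of $\sum_{i\in U}y_i\xi_i$ given $y$, where $X=(\xi_1,\ldots,\xi_n)$.

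For $1\le j\le g$, put $U_j=I^c\setminus(Q_0\cup Q_j)$ and
\[
\nu_j(x)=\Prob_X\Bigl(\sum_{i\in U_j}y_i\xi_i=x,\ J(X_{U_j})\ge(H-3\eps/2)n\Bigr).
\]
For large $g$, every typical $X$ satisfies the condition on $J$. Hence, for each $j$,
\begin{equation}\label{eq:dominate}
\Prob_X(X\in\cT_n,\ \ip yX=x)\le(\mu_{Q_0}*\mu_{Q_j}*\mu_I*\nu_j)(x).
\end{equation}

\smallskip\noindent\emph{A polynomial bound.}
Choose $\theta$ with $\theta\log(1/p_{\min})\le\eps/4$. Apply Lemma~\ref{lem:average} to $f=\1_{\{0\}}$, with $q=1$, $\lambda=n^{C_0}/R$, and $\kappa=n^{1-C_0}$. If the constant $C_0$ is large, then with probability at least $1-n^{-n}$,
\begin{equation}\label{eq:poly}
\norm{\nu_j}_\infty\le n^{C_0}/R,\qquad 1\le j\le g.
\end{equation}

\smallskip\noindent\emph{One block with small Fourier transform.}
Put $\eta=n^{-1/2+\alpha}$, and let $1/R\le t\le n^{-1/2}$. The progression $\{dty:|y|\le R\}$ has step $dt\le\eta$ and length at least two. Consequently $\Prob(\norm{dty_i}\le\eta)\le C\eta$ for $i\notin I$.

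Take an $\eta/(2dR)$-net of this range of $t$ with at most $CR$ points. Outside an event of probability $C^n\eta^{(1-\alpha)|Q_j|}$, each net point has $\norm{dty_i}>\eta$ for at least $\alpha|Q_j|$ indices $i\in Q_j$. The same then holds throughout the range, with $\eta/2$ in place of $\eta$. By \eqref{eq:phi},
\begin{equation}\label{eq:fourier}
|\widehat\mu_{Q_j}(t)|\le\exp(-cn^{2\alpha})\le\exp(-n^\alpha),
\qquad 1/R\le|t|\le n^{-1/2}.
\end{equation}
The blocks are independent. The probability that \eqref{eq:fourier} fails for every $1\le j\le g$ is therefore at most
\[
C^{gn}\eta^{(1-\alpha)(n-m-|Q_0|)}\le n^{-(1/2-\beta/2)n},
\]
provided $\alpha$ is small and $g$ is large. Condition on the coordinates outside $Q_0$. Assume \eqref{eq:poly}, and fix $j$ satisfying \eqref{eq:fourier}.

\smallskip\noindent\emph{Removing the high frequencies.}
For $0<a\le1/2$, the Fej\'er kernel
\[
\Phi_a(x)=a\Bigl(\frac{\sin\pi ax}{\pi ax}\Bigr)^2,\qquad x\in\Z,
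\]
has total mass one and Fourier transform $(1-\norm t/a)_+$. The function $V=2\Phi_{2/R}-\Phi_{1/R}$ satisfies $\norm V_1\le3$, $0\le\widehat V\le1$, and $\widehat V(t)=1$ for $\norm t\le1/R$. Put
\[
F=\Phi_{1/(2\sqrt n)}*\mu_{Q_j}*\mu_I*\nu_j,\qquad F'=F-V*F.
\]
The transform of $F'$ is supported in the range of \eqref{eq:fourier}. By \eqref{eq:poly} and Parseval's identity,
\[
\norm{F'}_\infty\le4n^{C_0}/R,\qquad
\norm{F'}_2^2\le e^{-2n^\alpha}\norm{\nu_j}_2^2\le e^{-2n^\alpha}n^{C_0}/R.
\]
Apply Lemma~\ref{lem:average} to $f=|F'|$ on the block $Q_0$, with $q=2$, $\lambda=1/(nR)$, and $\kappa=e^{-n^\alpha}$. Take $t=|Q_0|\log(1/p_{\max})$, for which the indicator is identically one. Take $\theta$ so small that $p_{\max}^{|Q_0|}p_{\min}^{-\theta n}\le e^{-cn}$. With probability at least $1-n^{-n}$, we obtain
\[
\norm{\mu_{Q_0}*F'}_\infty\le1/(nR).
\]

For the low frequencies, $V(x)\le2\Phi_{2/R}(x)\le CR^{-1}(1+x^2/R^2)^{-1}$. By (F1), $\mu_I$ gives mass at most $C/\sqrt m$ to every interval of length $R$. Hence
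\[
\mu_{Q_0}*V*F\le2\norm{\Phi_{2/R}*\mu_I}_\infty\le\frac C{R\sqrt m}.
\]
It follows that $\mu_{Q_0}*F\le C/(R\sqrt m)$. Since $\Phi_{1/(2\sqrt n)}\ge c/\sqrt n$ on $[-\sqrt n,\sqrt n]$, inequality \eqref{eq:dominate} gives $\rho_{\sqrt n}(y)\le C\sqrt{n/m}/R\le C\log n/R$.
\end{proof}

\section{Resonant solutions of linear systems}\label{sec:resonant}

Define
\[
\cW_n=\{w\in\R^n:\ 1/4\le|w|_{(m)}\le1,\ |w|\le n^7\}.
\]
A vector $w\in\cW_n$ is \emph{resonant} if $\rho_{\delta_n}(w)>\delta_n$, and \emph{flat} otherwise. Both words will include membership in $\cW_n$. Covering a long interval by short ones shows that a flat vector satisfies
\begin{equation}\label{eq:flat}
\rho_\delta(w)\le2\delta,\qquad \delta\ge\delta_n.
\end{equation}

\begin{theorem}[Resonant solutions are rare]\label{thm:resonant}
Fix $\beta>0$. Let $z\in\R^n$ be deterministic, and let $0\le k\le n/2$ be an integer. Consider the event that there are a resonant $w$ and a set $T\subset[n]$ of size $n-k$ such that
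\[
X_i\in\cT_n\quad\text{and}\quad\ip w{X_i}=z_i\qquad\text{for all }i\in T.
\]
Its probability is at most $e^{Hkn}n^{-(1/2-\beta)n}$.
\end{theorem}

\begin{proof}
Fix $T$, at the cost of a factor $2^n$, and put $L=\log^2n$. Suppose the event holds with the vector $w$.

\smallskip\noindent\emph{Choice of scale.}
Let $R_1$ be the largest power of two not exceeding $\sqrt n/\delta_n$. Then $R_1\le e^{(H-2\eps)n}$, and resonance gives $R_1\rho_{\sqrt n/R_1}(w)>\sqrt n/2>L$. Let $R\ge1$ be the least power of two with $R\rho_{\sqrt n/R}(w)>L$. Then $L<R\le R_1$, and minimality gives
\begin{equation}\label{eq:threshold}
L/R<\rho_{\sqrt n}(Rw)\le2L/R.
\end{equation}

\smallskip\noindent\emph{Rounding.}
Round the coordinates of $Rw$ independently to neighboring integers, obtaining $y\in\Z^n$ with $\E y=Rw$. For every $x\in\cA^n$,
\begin{equation}\label{eq:round}
\E_y\ip{y-Rw}x^2\le b^2n.
\end{equation}
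Put
\[
\psi_i(y)=\E_X\Bigl[\1_{\cT_n}(X)\exp\bigl(-(\ip yX-Rz_i)^2/n\bigr)\Bigr].
\]
We claim that each of the following holds with probability at least $9/10$ over $y$:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{i\in T}(\ip y{X_i}-Rz_i)^2\le10b^2n^2$;
\item $\rho_{\sqrt n}(y)\ge cL/R$;
\item $|T|^{-1}\sum_{i\in T}\psi_i(y)\le CL/R$.
\end{enumerate}
Assertion (a) follows from \eqref{eq:round} and Markov's inequality.

For (b), take an event $E=\{X\in\cT_n,\ |\ip{Rw}X-x_0|\le\sqrt n\}$ of probability greater than $L/R$. For each $X$, the inequality $|\ip{y-Rw}X|\le10b\sqrt n$ fails with probability at most $1/100$ over $y$. With probability at least $9/10$, it therefore holds on nine tenths of the mass of $E$. Covering the enlarged interval by boundedly many intervals of radius $\sqrt n$ proves (b).

For (c), fix $X$ and write $\zeta=\ip{Rw}X-Rz_i$. Chebyshev's inequality and \eqref{eq:round} give
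\[
\E_y\exp\bigl(-(\ip yX-Rz_i)^2/n\bigr)\le\frac C{1+\zeta^2/n}.
\]
The upper bound in \eqref{eq:threshold} now yields $\E_y\psi_i(y)\le CL/R$, and Markov's inequality proves (c).

\smallskip\noindent\emph{Counting.}
Some $y$ satisfies (a), (b), and (c). On the set $I$ of the $m$ largest coordinates of $w$, we have $R/8\le|y_i|\le n^7R+1$. Off this set, $|y_i|\le R$. Since $cL$ exceeds any fixed multiple of $\log n$, Proposition~\ref{prop:volume} bounds the number of such vectors satisfying (b) by
\[
\binom nm(3n^7R)^m(3R)^{n-m}n^{-(1/2-\beta/2)n}
\le(CR)^nn^{-(1/2-\beta/2)n}.
\]
Conditions (b) and (c) do not involve the rows. For a fixed $y$ satisfying (c), the probability that the rows in $T$ are typical and satisfy (a) is at most
\[
e^{10b^2n}\prod_{i\in T}\psi_i(y)\le C^n(L/R)^{n-k},
\]
by the arithmetic--geometric mean inequality. The product of these bounds is at most $R^k(CL)^nn^{-(1/2-\beta/2)n}$. Sum over the $O(n)$ values of $R$, using $R\le e^{Hn}$ and $(CL)^n=n^{o(n)}$.
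\end{proof}

\section{Regular matrices}\label{sec:regular}

From now on, put
\[
M=2H+1,\qquad k=\Bigl\lfloor\frac{\log n}{4H}\Bigr\rfloor.
\]
A row or column $x$ of $A$ is \emph{rich} if $J(x)\ge(H-\eps/2)n$. A rich vector is typical. After one coordinate is deleted, it is still typical in dimension $n-1$.

\begin{proposition}[Regularity]\label{prop:regular}
There are integers $s,\ell_0$, depending only on the entry law, and an integer $r$, depending also on $\eps$, with the following property. For each fixed $\beta>0$, with probability at least $1-Ce^{-Mn}$:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item All but at most $r$ rows of $A$ are rich.
\item If $A$ has no $s$-sparse real null vector, then it has no $(n/4)$-sparse null vector modulo any prime $\ell\ge\ell_0$.
\item If $A$ has no $s$-sparse real null vector, there is a set $\mathcal E$ of at most $rk$ row indices such that, whenever $D\cap\mathcal E=\emptyset$ and $|D|\le k$, every unit vector $w$ with $|A_{-D}w|\le n^{-6}$ satisfies $|w|_{(m)}\ge n^{-7}$.
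\item If $|D|\le k$, then $\ker A_{-D}$ contains no resonant vector.
\item For every invertible $(n-1)\times(n-1)$ submatrix $A_0$, at most $n^{\beta n}$ resonant vectors $w\in[-1/2,1/2]^{n-1}$ satisfy $A_0w\in\Z^{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Property (R1).} By Hoeffding's inequality, a row fails to be rich with probability at most $e^{-cn}$. Thus (R1) fails with probability at most $n^re^{-crn}$. Take $r$ large.

\smallskip\noindent\emph{Property (R2).}
Choose $s$ large and then $\ell_0>(2bs)^s$. If $\ell\ge\ell_0$ is prime and $x\in\mathbb F_\ell^n$ has at least $s$ nonzero coordinates, Fourier inversion, \eqref{eq:phi}, and H\"older's inequality give
\[
\Prob(\ip xX\equiv0)\le\frac1\ell\sum_{j=0}^{\ell-1}e^{-cs\norm{j/\ell}^2}\le\frac C{\sqrt s}.
\]
The same bound holds over $\mathbb Q$ by (F1).

Suppose (R2) fails. Take a smallest set $I$ of columns that is dependent over $\mathbb Q$ or over some $\mathbb F_\ell$ with $\ell\ge\ell_0$. Then $|I|\le n/4$. Also $|I|>s$, because any $s$ columns have a nonzero maximal minor of modulus less than $\ell_0$. Let $\mathbb F=\mathbb Q$ if these columns are rationally dependent, and let $\mathbb F=\mathbb F_\ell$ otherwise. By minimality, their null vector $x$ over $\mathbb F$ is unique up to scaling and has support $I$.

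Choose $|I|$ rows on which these columns have rank $|I|-1$ over $\mathbb F$. In the modular case, choose them so that the resulting integer determinant is nonzero. This is possible because the columns are rationally independent. The prime $\ell$ divides that determinant. The chosen rows thus leave at most $n^2$ possibilities for $\mathbb F$ and the line through $x$. At least $3n/4$ further rows annihilate $x$. The failure probability is at most $4^nn^2(C/\sqrt s)^{3n/4}\le e^{-Mn}$.

\smallskip\noindent\emph{Property (R3).}
Let $\mathcal E$ be the union of the sets $\supp(Ax)$ over all $s$-sparse $x$ with $|\supp(Ax)|\le k$. If $|\mathcal E|>rk$, we can choose $r$ such vectors in succession, each contributing a new index. They are linearly independent. A submatrix with at least $n-rk$ rows and at most $rs$ columns therefore has nullity at least $r$, so $r$ of its columns lie in the span of the others. By (F2), this has probability at most
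\[
n^{O(\log n)}p_{\max}^{r(n-rk-rs)}\le e^{-Mn}
\]
when $r$ is large.

Next let $\mathcal V$ be the set of $m$-sparse unit vectors with $|x|_{(s)}\ge n^{-4}$. It contains an $n^{-6}$-net of size $e^{o(n)}$. Since $\norm A_{\rm op}\le bn$, the inequality $|A_Tx|\le n^{-5}$ for some $x\in\mathcal V$ implies $|A_Tx'|\le n^{-4}$ for a net point $x'$. By (F1), outside an event of probability $2^ne^{o(n)}(C/\sqrt s)^{n/2}\le e^{-Mn}$, we have
\begin{equation}\label{eq:sparse}
|A_Tx|\ge n^{-5}
\end{equation}
for all $x\in\mathcal V$ and all $T$ with $|T|\ge n/2$.

Now assume that $A$ has no $s$-sparse null vector. Let $D$ be as in (R3), and put $T=[n]\setminus D$. By the definition of $\mathcal E$, the matrix $A_T$ has no $s$-sparse null vector either. Any $s$ of its columns contain an invertible $s\times s$ submatrix with bounded integer entries. Hence $|A_Tx'|\ge c|x'|$ for all $s$-sparse $x'$. An $m$-sparse unit vector outside $\mathcal V$ is within $n^{-7/2}$ of an $s$-sparse vector. Thus \eqref{eq:sparse} holds for all $m$-sparse unit vectors.

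Finally, a unit vector $w$ with $|w|_{(m)}<n^{-7}$ is within $n^{-13/2}$ of an $m$-sparse vector. It follows that $|A_Tw|\ge n^{-5}/2-bn^{-11/2}>n^{-6}$, which proves (R3).

\smallskip\noindent\emph{Property (R4).}
Apply Theorem~\ref{thm:resonant} with $z=0$ and with $k+r$ in place of $k$. Since $e^{Hkn}\le n^{n/4}$, the probability that (R1) holds and (R4) fails is at most $n^{-n/5}$.

\smallskip\noindent\emph{Property (R5).}
Work on (R1) and on the norm bound in (F3). If $w\in[-1/2,1/2]^{n-1}$, then $A_0w$ is within distance $Cn$ of a point $j\1$, where $j$ is an integer with $|j|\le bn$. So $z=A_0w$, if integral, lies in a deterministic set of at most $(C\sqrt n)^n$ points. Each $z$ determines at most one $w$. Apply Theorem~\ref{thm:resonant} in dimension $n-1$, with $r$ in place of $k$ and $\beta/4$ in place of $\beta$. The expected number of resonant solutions, restricted to these events and to invertible $A_0$, is at most
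\[
(C\sqrt n)^ne^{Hrn}(n-1)^{-(1/2-\beta/4)(n-1)}\le n^{\beta n/2}.
\]
Markov's inequality and a union bound over the $n^2$ submatrices finish the proof.
\end{proof}

Let $\cR$ be the event that $\cN_s$ holds and that both $A$ and $A^\top$ satisfy (R1)--(R5). The value of $\beta$ will be chosen in Section~\ref{sec:torsion}. The event $\cR$ is invariant under transposition, and
\begin{equation}\label{eq:regular}
\Prob(\cN_s\setminus\cR)\le Ce^{-Mn}.
\end{equation}
On $\cR$, call a row \emph{usable} if it is rich and its index is outside $\mathcal E$. Define usable columns by transposition. All but $O(\log n)$ rows and columns are usable. Properties (R3) and (R4) have the following consequence on $\cR$:
\begin{equation}\label{eq:kernel}
\begin{gathered}
\text{if $D$ consists of at most $k$ usable rows and $0\ne w\in\ker A_{-D}$,}\\
\text{then $|w|_{(m)}\ge n^{-7}|w|$ and $w/|w|_{(m)}$ is flat.}
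\end{gathered}
\end{equation}
The same holds for $A^\top$. In particular, every nonzero left or right null vector has at least $m$ nonzero coordinates.

\begin{lemma}[Cost of one row]\label{lem:row}
For $T\subset[n]$, $i\notin T$, and $\delta\ge\delta_n$, there is an event $E(i,T,\delta)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It depends only on $A_T$ and $X_i$. Its conditional probability given all rows other than $X_i$ is at most $2\delta$.
\item It holds whenever $\cR$ holds, $[n]\setminus T$ consists of at most $k$ usable rows, and $X_i$ is within distance $n^{-7}\delta$ of the row space of $A_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each value of $A_T$ whose kernel contains a flat vector, fix one such vector $w$. Let $E(i,T,\delta)$ be the event that $w$ exists, $X_i$ is typical, and $|\ip w{X_i}|\le\delta$. Then (i) is \eqref{eq:flat}. Assertion (ii) follows from \eqref{eq:kernel} and $|w|\le n^7$.
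\end{proof}

When $T=[n]\setminus\{i\}$, we abbreviate this event to $E(i,\delta)$.

\section{Volume and torsion}\label{sec:torsion}

Suppose that $A$ has corank one. Let $u$ and $v$ be primitive integer vectors with $A^\top u=0$ and $Av=0$. The adjugate of $A$ equals $\pm t\,vu^\top$ for a positive integer $t$. Deleting row $i$ and column $j$ therefore leaves a determinant of modulus $t|u_i||v_j|$. If $u_i\ne0$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:volume}
\vol A_{-i}=t|u_i||v|.
\end{equation}
In that case $X_i$ lies in the span of the other rows. If $\cR$ holds and row $i$ is usable, then $E(i,\delta_n)$ holds. Put $c_0=\eps/(8H)$.

\subsection{Small volume}

\begin{proposition}\label{prop:small}
The probability that $\cR$ holds, $A$ has corank one, and some usable row $i$ with $u_i\ne0$ satisfies $\vol A_{-i}\le n^{c_0n}$ is at most $e^{2\eps n}\delta_n^2$.
\end{proposition}

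\begin{proof}
Choose a set $D$ of $k$ usable rows containing $i$. The rows of $A_{-i}$, and hence those of $A_{-D}$, are independent.

Let $y$ be a nonzero integer vector in $\ker A_{-D}$. By \eqref{eq:kernel}, $\rho_0(y)\le\delta_n$. On the other hand, $\ip yX$ is an integer of modulus at most $b\sqrt n\,|y|$, and $\Prob(X\in\cT_n)\ge1/2$. Thus $\rho_0(y)\ge(6b\sqrt n\,|y|)^{-1}$, which gives $|y|\ge(6b\sqrt n\,\delta_n)^{-1}$. By (F4),
\[
\vol A_{-D}\ge(n\delta_n)^{-k}.
\]
Add the $k-1$ rows of $D\setminus\{i\}$ one at a time. The product of their distances from the successive row spaces is
\[
\frac{\vol A_{-i}}{\vol A_{-D}}\le n^{c_0n}(n\delta_n)^{k-1}.
\]
Since $c_0\log n/(k-1)\to\eps/2$, one of these distances is at most $n^{-7}e^{\eps n}\delta_n$.

Hence $E(i',T,e^{\eps n}\delta_n)$ holds for some $i'\ne i$ and some $T$ with $i,i'\notin T$ and $|T|\ge n-k$. This event does not depend on $X_i$, and $E(i,\delta_n)$ also holds. By Lemma~\ref{lem:row}, the two events together have probability at most $4e^{\eps n}\delta_n^2$. There are $n^{O(\log n)}$ choices of $(i,i',T)$.
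\end{proof}

\subsection{Large torsion}

For an invertible $(n-1)\times(n-1)$ matrix $A_0$ with entries in $\cA$, let
\[
\Gamma=\Gamma(A_0)=\{w\in\T^{n-1}:A_0^\top w\equiv0\}.
\]
This group has order $|\det A_0|\le(b\sqrt n)^n<n!$, so fewer than $n$ primes divide its order. For a prime $\ell$, let $\Gamma_\ell$ be the $\ell$-primary component. For a set $\mathcal P$ of primes, put $\Gamma_{\mathcal P}=\bigoplus_{\ell\in\mathcal P}\Gamma_\ell$.

Choose $0<\eps'<1$ so that an $n$-element set has at most $e^{\eps n/2}$ subsets of size at most $\eps'n+1$. Define $\mathcal K(A_0)$ to be the family of subgroups
\[
g\,\Gamma_{\mathcal P},\qquad 1\le g\le(br)^r,\quad |\mathcal P|\le\eps'n+1,
\]
where $g$ is an integer and $\mathcal P$ consists of prime divisors of $|\Gamma|$. Then
\begin{equation}\label{eq:list}
|\mathcal K(A_0)|\le e^{\eps n}.
\end{equation}
Set
\[
c_1=\frac{c_0}4\min\Bigl\{\frac{\eps'}{10},\frac1{2\ell_0}\Bigr\},
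\qquad \beta=\frac{c_1}2.
\]
This fixes the parameter in $\cR$. There is no circularity, since $s$, $\ell_0$, and $r$ do not depend on $\beta$.

\begin{lemma}[A listed subgroup annihilates one column]\label{lem:subgroup}
Assume that $\cR$ holds, $A$ has corank one, and $t|u_i|\ge n^{c_0n/3}$. Then there is a rich column $j$ with $v_j\ne0$ and the following property. Let $Y$ be column $j$ of $A_{-i}$, and let $A_0$ consist of the other columns of $A_{-i}$. Some $K\in\mathcal K(A_0)$ satisfies
\[
|K|\ge n^{c_1n},\qquad \ip wY\equiv0\pmod1\quad\text{for all }w\in K.
\]
\end{lemma}

\begin{proof}
Let $G=\{w\in\T^{n-1}:A_{-i}^\top w\equiv0\}$. Its order is the greatest common divisor of the maximal minors of $A_{-i}$, which is $t|u_i|$. For any $j$ with $v_j\ne0$, we have
\[
G=\{w\in\Gamma(A_0):\ip wY\equiv0\},\qquad [\Gamma(A_0):G]=|v_j|.
\]
In particular, $v_j\Gamma\subset G$. We need a large member of $\mathcal K(A_0)$ contained in $G$.

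\smallskip\noindent\emph{Large primes.}
Suppose that $\sum_{\ell\ge\ell_0}\log|G_\ell|\ge\frac12\log|G|$. Since $v$ is primitive, it is a nonzero null vector modulo every prime. By (R1) and (R2), for each $\ell\ge\ell_0$ there are at least $n/5$ rich columns $j$ with $\ell\nmid v_j$. Averaging gives a rich column $j$ with
\[
\sum_{\ell\ge\ell_0,\ \ell\nmid v_j}\log|G_\ell|\ge\frac1{10}\log|G|.
\]
In particular $v_j\ne0$, and $\Gamma_\ell=G_\ell$ for every prime in this sum. The sum has fewer than $n$ nonzero terms. Let $\mathcal P$ index the $\lceil\eps'n\rceil$ largest of them, or all of them if there are fewer. Then $K=\Gamma_{\mathcal P}\subset G$ and $\log|K|\ge(\eps'/10)\log|G|$.

\smallskip\noindent\emph{Small primes.}
Otherwise some prime $\ell<\ell_0$ has $\log|G_\ell|\ge\log|G|/(2\ell_0)$. Let $I$ index the columns that are not rich, so $|I|\le r$. Let $g$ be the largest power of $\ell$ dividing $v_j$ for every $j\notin I$. It exists because $v$ has at least $m>r$ nonzero coordinates.

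We claim that $g\le(br)^r$. Suppose $g>1$. The columns in $I$ annihilate $v_I$ modulo $g$, and some coordinate of $v_I$ is prime to $\ell$. Multiplying by adjugates shows that $g$ divides every maximal minor of these columns. The columns are independent, since every null vector has at least $m$ nonzero coordinates. One of these minors is therefore nonzero, and the claim follows.

Choose $j\notin I$ with $g\ell\nmid v_j$. Then $K=g\Gamma_\ell=v_j\Gamma_\ell\subset G$. Multiplication by $g$ on $\T^{n-1}$ has a kernel of order $g^{n-1}$, so $|K|\ge|G_\ell|/g^n$.

In both cases $|K|\ge n^{c_1n}$.
\end{proof}

\begin{proposition}\label{prop:large}
The probability that $\cR$ holds, $A$ has corank one, and some usable row $i$ satisfies $t|u_i|\ge n^{c_0n/3}$ is at most $e^{2\eps n}\delta_n^2$.
\end{proposition}

\begin{proof}
Take $j,Y,A_0,K$ from Lemma~\ref{lem:subgroup}. Represent elements of $\T^{n-1}$ in $[-1/2,1/2)^{n-1}$. We first show that $K$ contains a flat vector.

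Let $Z$ be the set of coordinates on which $K$ does not vanish identically. The columns of $A_0^\top$ indexed by $Z$ contain an invertible $|Z|\times|Z|$ submatrix, which annihilates $K$ modulo one. Hadamard's inequality gives $|K|\le(b\sqrt n)^{|Z|}\le n^{|Z|}$. Hence $|Z|\ge c_1n$.

For a uniformly chosen $w\in K$, each coordinate in $Z$ is uniform on a nontrivial finite subgroup of $\T$. It has modulus at least $1/4$ with probability at least $1/3$. With probability at least $1/5$, therefore, at least $|Z|/6\ge m$ coordinates have modulus at least $1/4$. So at least $n^{c_1n}/5$ elements of $K$ lie in $\cW_{n-1}$. By (R5) for $A^\top$, at most $n^{\beta n}$ of them are resonant. One of them is flat.

Now fix $(i,j)$ and condition on $A_0$. In each member of $\mathcal K(A_0)$ that contains a flat vector, fix one. The column $Y$ is independent of $A_0$. On our event it is typical, and its inner product with one of the fixed vectors is an integer in $[-bn,bn]$. By \eqref{eq:list}, this has conditional probability at most $3bn\,e^{\eps n}\delta_{n-1}$.

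That condition involves only $A_{-i}$. In addition $E(i,\delta_n)$ holds, and it has conditional probability at most $2\delta_n$ given $A_{-i}$. Multiply these bounds and sum over $(i,j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
By \eqref{eq:regular}, it suffices to work on $\cR$.

Suppose first that $A$ has corank at least two. Choose a usable row $i$ in the support of a left null vector. There is another nonzero left null vector vanishing at $i$, and we choose a usable row $i'$ in its support. Then $E(i',[n]\setminus\{i,i'\},\delta_n)$ and $E(i,\delta_n)$ both hold. By Lemma~\ref{lem:row}, this case has probability at most $4n^2\delta_n^2$.

Suppose next that $A$ has corank one. By \eqref{eq:kernel}, we can choose a usable row $i$ with $u_i\ne0$ and a usable column $j$ with $|v_j|\ge n^{-7}|v|$. If $\vol A_{-i}\le n^{c_0n}$, Proposition~\ref{prop:small} applies. Otherwise \eqref{eq:volume} gives $t|u_i||v_j|\ge n^{c_0n-7}$, and hence
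\[
\max\{t|u_i|,\ t|v_j|\}\ge n^{c_0n/3}.
\]
Then Proposition~\ref{prop:large} applies to $A$ or to $A^\top$. Altogether,
\[
\Prob(\{\det A=0\}\cap\cN_s)\le4n^2\delta_n^2+3e^{2\eps n}\delta_n^2+Ce^{-Mn}
\le e^{-(2H-9\eps)n}.
\]
The integer $s$ does not depend on $\eps$, so \eqref{eq:two} follows.

For \eqref{eq:one}, we may assume $\delta\le n^{-15}$. Let $u$ be a unit vector with $|A^\top u|\le\delta$. By (R3) for $A^\top$, some usable row $i$ has $|u_i|\ge n^{-7}$. This row is within distance $n^7\delta$ of the span of the others. Hence $E(i,\max\{\delta_n,n^{14}\delta\})$ holds. Summing over $i$ gives the bound $2n^{15}\delta+2n\delta_n+Ce^{-Mn}$. Since $\eps$ is arbitrary, this proves \eqref{eq:one}.\qed

\section{Proof of the main theorem}\label{sec:main}

We first compare the number of minors at the threshold with the exponent in \eqref{eq:two}.

\begin{lemma}[Entropy inequality]\label{lem:entropy}
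One has $h(1/p_*)\le2H$. The inequality is strict unless $\xi$ is uniform on two points.
\end{lemma}

\begin{proof}
Let $\kappa=\sum_ap_a^2\le p_*$, and let $\mathsf h(x)=-x\log x-(1-x)\log(1-x)$. Since $h$ is increasing and $h(1/x)=\mathsf h(x)/x$, it suffices to prove
\[
\mathsf h(\kappa)\le2\kappa H
\]
with the stated equality condition. Jensen's inequality gives $H\ge\log(1/\kappa)$, with equality only for uniform laws.

The function $-x\log x+(1-x)\log(1-x)$ is strictly concave on $[0,1/2]$ and vanishes at both endpoints. For $\kappa\le1/2$, we therefore have $\mathsf h(\kappa)\le2\kappa\log(1/\kappa)\le2\kappa H$. Equality requires $\kappa=1/2$ and a uniform law.

For $\kappa>1/2$, put $z=2\kappa-1\in(0,1)$ and
\[
F(x)=\mathsf h\Bigl(\frac{1+\sqrt x}2\Bigr)=\sum_{j\ge1}\frac{1-x^j}{2j(2j-1)},
\qquad 0\le x\le1.
\]
Termwise comparison gives $\mathsf h(\kappa)=F(z^2)<(1+z)F(z)=2\kappa F(z)$. It remains to show that $F(z)\le H$.

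Let $p=p_{\max}\ge\kappa$. Let $\kappa'$ and $H'$ be the sum of squared probabilities and the entropy of $\xi$ conditioned to avoid its largest atom. With $z'=(2p-1)^2$, we have $z'-z=2(1-p)^2(1-\kappa')$. On $[z,z']$, the series gives
\[
|F'|\le\frac1{2(1-z')}=\frac1{8p(1-p)}.
\]
Since $1-\kappa'\le\log(1/\kappa')\le H'$, it follows that
\[
F(z)\le\mathsf h(p)+\frac{(1-p)(1-\kappa')}{4p}\le\mathsf h(p)+(1-p)H'=H.\qedhere
\]
\end{proof}

Put $p_3=\int_0^1|\phi|^3$. Since $0<|\phi|<1$ almost everywhere,
\[
p_3<\int_0^1|\phi|^2=\sum_ap_a^2\le p_*.
\]

\begin{lemma}[Sparse obstructions]\label{lem:obstruction}
Fix $s$ and $\gamma>1$, and let $n\le N\le\gamma n$. Each of the following holds with probability at least $1-e^{-cn}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any $s$ rows of $\mathbf X_N$ are linearly independent.
\item If $\gamma p_3<1$, every $n\times n$ submatrix with an $s$-sparse right null vector has a $2$-sparse right null vector.
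\item If $\gamma p_*<1$, no $n\times n$ submatrix has an $s$-sparse right null vector.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), assertion (i) fails with probability at most $sN^sp_{\max}^{n-s}$.

For the other two assertions, take a null vector of smallest support. By Cramer's rule it can be scaled to an integer vector $x$ with entries of modulus at most $(bs)^s$. There are $O(n^s)$ such vectors. For a fixed $x$,
\[
\Prob(\ip xX=0)=\int_0^1\prod_i\phi(x_it)\,dt.
\]
By H\"older's inequality, this is at most $p_3$ if $|\supp x|\ge3$, and at most $\sum_ap_a^2$ if $|\supp x|=2$. It equals $\Prob(\xi=0)$ if $|\supp x|=1$. The number of rows orthogonal to $x$ is binomial. Hoeffding's inequality and a union bound prove (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma>1$ satisfy
\begin{equation}\label{eq:gamma}
h(\gamma)<2H,\qquad \gamma p_3<1,
\end{equation}
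and put $N=\lfloor\gamma n\rfloor$. Apply \eqref{eq:two} to each of the at most $e^{nh(\gamma)}$ square submatrices of $\mathbf X_N$ of order $n$. With probability at least $1-e^{-cn}$, every singular one has an $s$-sparse left or right null vector. By Lemma~\ref{lem:obstruction}(i) and (ii), we may further assume that every singular one has a $2$-sparse right null vector. Therefore
\begin{equation}\label{eq:hitting}
\Prob(\tau_n\le\gamma n,\ \tau_n\ne\sigma_n)\le e^{-cn}.
\end{equation}

Lemma~\ref{lem:obstruction}(iii) gives $\Prob(\sigma_n\le\gamma n)\le e^{-cn}$ when $\gamma<1/p_*$. Hoeffding's inequality, applied to $e_1$ or $e_1-e_2$, gives $\Prob(\sigma_n>\gamma n)\le e^{-cn}$ when $\gamma>1/p_*$. By Lemma~\ref{lem:entropy}, every $1<\gamma<1/p_*$ satisfies \eqref{eq:gamma}. Together with \eqref{eq:hitting} and $\tau_n\le\sigma_n$, this proves $\tau_n/n\to1/p_*$.

If $\xi$ is not uniform on two points, both inequalities in \eqref{eq:gamma} hold strictly at $\gamma=1/p_*$. They then hold for some $\gamma>1/p_*$. For this $\gamma$, we have $\tau_n\le\sigma_n\le\gamma n$ with probability at least $1-e^{-cn}$, and \eqref{eq:hitting} completes the proof.
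\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Phase retrieval from finitely valued measurements}
A real matrix performs phase retrieval if and only if, for every partition of its rows into two sets, one of the sets spans $\R^n$ \cite{BCE}. With $2n-1$ rows, this is equivalent to full spark.

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
If $p_*<1/2$, Theorem~\ref{thm:main} gives $\Prob(\tau_n>2n-1)\to1$. Suppose $p_*\ge1/2$. There are $\lfloor n/2\rfloor$ vectors with disjoint supports, of the form $e_j$ or $e_{2j-1}-e_{2j}$, each orthogonal to a given row with probability $p_*$. Independently of one another, each is orthogonal to at least $n$ of the $2n-1$ rows with probability at least $1/2$. Full spark therefore has probability at most $2^{-\lfloor n/2\rfloor}$.
\end{proof}

When the entropy is larger, we also obtain a quantitative statement.

\begin{corollary}[Stability]\label{cor:stability}
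Let $N/n\to\gamma>1$, and assume $\gamma p_*<1$ and $h(\gamma)<H$. With probability tending to one,
\[
\min_{S\subset[N],\ |S|=n}\smin\bigl((\mathbf X_N)_S\bigr)\ge n^{-16}\binom Nn^{-1}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:obstruction}(i) and (iii), with high probability every square submatrix of order $n$ satisfies $\cN_s$. Apply \eqref{eq:one} with $\delta=n^{-16}\binom Nn^{-1}$ and sum over $S$. The sum is at most $2/n+e^{-(H-h(\gamma)-o(1))n}$.
\end{proof}

For $N=2n-1$, the minimum is the Balan--Wang parameter, and $h(2)=\log4$. For uniform entries in $\{-2,-1,0,1,2\}$, that parameter is thus at least $n^{-16}4^{-n}$ with high probability. This lower bound has the same exponential scale as the Gaussian value found in \cite{Shmalo}.

\subsection{The extremal problem}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
Theorem~\ref{thm:main}, applied to the uniform law on $\cA$, gives a full-spark matrix with $(q-o(1))n$ rows.

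The upper bound is Plotkin's averaging argument. By convexity, each vector in $\cA^n$ has at least $n(n-q)/(2q)$ pairs of equal coordinates. In a full-spark matrix with $N$ rows, two given columns agree in at most $n-1$ rows. Hence
\[
N\,\frac{n(n-q)}{2q}\le(n-1)\binom n2,
\]
which gives $N\le(q+o(1))n$.

For the cube, multiply each row of a sign matrix with $n+1$ columns by its first entry. The rows become $(1,x)$ with $x\in\{-1,1\}^n$. The matrix has full spark exactly when no $n+1$ of these points lie on an affine hyperplane.
\end{proof}

\section{Scope and further directions}\label{sec:scope}

Integrality is essential in Section~\ref{sec:torsion}. Rational alphabets reduce to \eqref{eq:entry} by scaling, but general real alphabets are not covered. The torsion argument also detects only exact singularity. For this reason Corollary~\ref{cor:stability} assumes $h(\gamma)<H$ rather than $h(\gamma)<2H$. We do not prove a matching upper bound for the stability parameter of discrete ensembles.

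For uniform two-point laws, $h(1/p_*)=2H$. The proof then determines $\tau_n$ to first order, but does not show that $\tau_n=\sigma_n$. That identity would follow, by the argument of Section~\ref{sec:main}, from any fixed improvement of the exponent in \eqref{eq:two}. We expect that the exponent can be made arbitrarily large, in the spirit of the expansion by sparse null vectors proposed for signs by Arratia and DeSalvo \cite{AD}.

\begin{conjecture}
Assume \eqref{eq:entry}. For every $M>0$ there is an integer $s$ such that, for all large $n$,
\[
\Prob(\{\det A=0\}\cap\cN_s)\le e^{-Mn}.
\]
\end{conjecture}

This would imply that, at every fixed aspect ratio, with high probability each vanishing maximal minor is explained by a right null vector of bounded support. Theorem~\ref{thm:two} and Lemma~\ref{lem:obstruction}(i) establish that description whenever $h(\gamma)<2H$.

\end{document}
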